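\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Clique}{\mathrm{Clique}}

\title{A short proof of the $3/4$ bound for Erd\H{o}s's clique-building game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a game proposed by Erd\H{o}s, two players alternately take edges of $K_n$, and the first player wins exactly when she finishes with a larger clique than the second. Malekshahian and Spiro proved that the second player wins for a set of $n$ of lower density at least $3/4$. We give a short, self-contained proof of their theorem. One greedy opening replaces their three separate arguments, and neither a list of opening positions nor any Ramsey-type bound is needed.
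\end{abstract}

\section{Introduction}

The following game appears in Guy's 1983 collection of problems of Erd\H{o}s \cite{guy}, and is part of Problem 778 in Bloom's online list. We write $\omega(G)$ for the number of vertices in a largest clique of $G$.

\begin{definition*}[Clique-building game]
The game $\Clique(n)$ is played on the edges of $K_n$, all of which are initially \emph{free}. Red (Player 1, ``she'') and Blue (Player 2, ``he'') move alternately, starting with Red, and a move consists of claiming one free edge. When none is left, Red wins if the red and blue graphs $G_R$ and $G_B$ satisfy $\omega(G_R)>\omega(G_B)$, and Blue wins if they do not.
\end{definition*}

By backward induction exactly one player has a winning strategy, and we call $\Clique(n)$ a \emph{Player 1 win} or a \emph{Player 2 win} accordingly.

\begin{conjecture*}[Erd\H{o}s \cite{guy}]
No $n\ge3$ makes $\Clique(n)$ a Player 1 win.
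\end{conjecture*}

As far as we know, the conjecture is open. The purpose of this note is to give a simpler proof of the main result in its direction.

\begin{theorem}[Malekshahian and Spiro \cite{MS}]\label{main}
The integers $n$ such that $\Clique(n)$ is a Player 2 win form a set of lower asymptotic density at least $3/4$.
\end{theorem}

Malekshahian and Spiro show, in three separate propositions, that a Player 1 win at $n$ forces Player 2 wins at $n+1$, $n+2$ and $n+3$. The first step is quick, and for the second they also record a short pairing argument due to a referee. Most of the work is in the third. There they examine the five positions that can follow Red's second move, pass through a waiting phase whose length is up to Red, and finish with the Ramsey number $R(4,5)=25$, which requires $n\ge25$. They note that $R(3,4)=9$ can be used instead, and state without details that more careful play covers all $n\ge2$ \cite[Remark 8]{MS}. Cambie and Provoost \cite[Section 2]{CP} gave another proof of the third step. They reduce the same five positions to three, consider three kinds of third move for Red, and use $R(3,4)=9$, with computer checks for $n\le8$.

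Our proof keeps the plan of \cite{MS}: Blue sets aside $k\le3$ vertices and steals Player 1's strategy on the other $n$. For $k=3$, the idea of building a blue path on the spare vertices and pairing the edges at its two ends is also from \cite{MS}, and such a path is obtained within three rounds in \cite{CP}. What we add is a single rule for getting there. Blue commits his first edge to the stolen strategy, and then grows a tree, one vertex per round, choosing each vertex so that the tree meets Red's latest edge. Stopping after $k$ rounds treats $n+k$, so the three steps become one, with no list of positions and no waiting phase. The rule also leaves at most two red edges obstructing the pairing. One extra pair takes care of them, which removes Ramsey numbers from the argument, as anticipated in \cite[Remark 8]{MS}.

\begin{remark}\label{pass}
As usual, we may allow Blue to pass. To imitate a pass, he claims a spare edge but goes on imagining that it is free; if his strategy later asks for that edge, he counts it as played and takes another spare. When the real game ends, play the imagined game out according to his strategy. His real graph contains his imagined one, so if he wins the imagined game then he wins the real one.
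\end{remark}

\section{The clique-building game}

Theorem \ref{main} will follow at once from the next statement.

\begin{proposition}\label{gap}
Let $n\ge3$ and $k\in\{1,2,3\}$. If Player 1 has a winning strategy in $\Clique(n)$, then Player 2 has one in $\Clique(n+k)$.
\end{proposition}

\begin{proof}
Call a position on $K_{n+k}$ \emph{ready} if Red is to move and the vertices can be split into a set $C$ of size $n$ and a set $S$ of size $k$ such that:
\begin{enumerate}
\item[(i)] exactly one edge inside $C$ has been claimed, and it is blue;
\item[(ii)] every edge inside $S$ is blue, with at most one exception $xy$; if there is an exception, then at most two of the edges between $\{x,y\}$ and $C$ have been claimed.
\end{enumerate}
An example is shown in Figure \ref{fig}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85]
\coordinate (v1) at (0,0);
\coordinate (v2) at (1,1.2);
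\coordinate (v3) at (1,-1.2);
\coordinate (a) at (4.2,0);
\coordinate (b) at (5.3,0);
\coordinate (p) at (4.4,1.2);
\coordinate (q) at (4.4,-1.2);
\draw[thick] (4.7,0) ellipse (1.3 and 1.9);
\draw[blue,thick] (v2)--(v1)--(v3);
\draw[blue,thick] (a)--(b);
\draw[red,thick] (v1)--node[above,pos=0.3]{$e_1$}(a);
\draw[red,thick] (v2)--node[above]{$e_2$}(p);
\draw[red,thick] (v3)--node[below]{$e_3$}(q);
\draw[dashed] (v2)--(q);
\draw[dashed] (v3)--(p);
\foreach \t in {v1,v2,v3,a,b,p,q} \fill (\t) circle (0.06);
\node[left] at (v1) {$v_1$};
\node[above left] at (v2) {$x=v_2$};
\node[below left] at (v3) {$y=v_3$};
\node[below] at (a) {$a$};
\node[below] at (b) {$b$};
\node at (6.4,0) {$C$};
\end{tikzpicture}
\caption{A ready position with $S=\{v_1,v_2,v_3\}$. The dashed edges are free and form the extra pair.}\label{fig}
\end{figure}

\begin{claim*}
Blue wins from every ready position.
\end{claim*}

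\begin{proof}
If there is an exceptional edge $xy$, pair $xw$ with $yw$ for each $w\in C$ for which both are free. By (ii), this omits at most two vertices of $C$. If it omits two, then each of them has exactly one free edge to $\{x,y\}$, and we make these two edges an extra pair.

By (i) and the symmetry of $K_n$, Blue can treat his edge in $C$ as the first move of a winning strategy for Player 1 in $\Clique(n)$. He answers each move inside $C$ by that strategy, answers each paired edge by claiming its partner, and passes when these rules give him no move (Remark \ref{pass}). At the end, put $r=\omega(G_R[C])$. The stolen strategy gives $\omega(G_B)\ge r+1$. Also $r\ge2$, because $n\ge3$ and so Red gets an edge inside $C$.

A red clique with at most one vertex in $S$ has size at most $r+1$. Any other red clique meets $S$ in exactly $\{x,y\}$. The pairing leaves $x$ and $y$ with at most one common red neighbour in $C$, so such a clique has size at most $3\le r+1$. Hence $\omega(G_R)\le\omega(G_B)$.
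\end{proof}

We now show that Blue can reach a ready position in $k$ rounds. Let $e_i$ be Red's $i$th edge. Write $e_1=v_1a$, and let Blue reply with any other edge $ab$ at $a$. In round $i$, where $2\le i\le k$, at least $n-1\ge2$ vertices lie outside $\{a,b,v_1,\dots,v_{i-1}\}$. Having seen $e_i$, Blue names one of them $v_i$ by the following rule:
\[
v_i\in e_i\quad\text{if and only if}\quad e_i\text{ contains none of }v_1,\dots,v_{i-1}.
\]
He can do so: if $e_i$ contains none of $v_1,\dots,v_{i-1}$ then it has an end among the candidates, as $e_i\ne ab$, and otherwise it has at most one end among them.

Blue then joins $v_i$ to an earlier $v_j$. No blue edge touches $v_i$ yet, and neither $e_1$ nor $e_i$ joins $v_i$ to an earlier $v_j$. So he can claim $v_1v_i$, unless $i=3$ and $e_2=v_1v_3$, in which case $v_2v_3$ is free and he claims that instead.

After round $k$, let $S=\{v_1,\dots,v_k\}$ and let $C$ consist of the other $n$ vertices. Every red edge meets $S$, and the blue edges are $ab$ and a spanning tree of $S$. This gives (i), and also (ii) when $k\le2$. When $k=3$, the tree omits one edge $xy$ of $S$. Either $xy=v_2v_3$, which is disjoint from $e_1$, or $xy=e_2$. Thus at most two of $e_1,e_2,e_3$ run between $\{x,y\}$ and $C$, and (ii) holds. The position is ready, and Blue wins by the claim.
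\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{gap}, any two values $n\ge3$ at which Player 1 wins differ by at least $4$. Hence Player 2 wins at all but at most $\lceil (N-2)/4\rceil$ of the values $3,\dots,N$, and we let $N\to\infty$.
\end{proof}

\section{Concluding remarks}

We have not improved the constant $3/4$, but the proof shows where it comes from: a tree on at most three vertices omits at most one edge of the complete graph. A tree on four vertices omits three edges, two of which must share a vertex, say $xy$ and $xz$. The pairs $\{xw,yw\}$ and $\{xw,zw\}$ then overlap, and Blue cannot answer $xw$ in both. A positive answer to the following question would raise the density to $4/5$.

\begin{question}
For large $n$, does a Player 1 win in $\Clique(n)$ force a Player 2 win in $\Clique(n+4)$?
\end{question}

\end{document}
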